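\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dv}{div}
\def\Rr{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\p{\partial}
\def\na{\nabla}
\def\vp{\varphi}
\def\ka{\kappa}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\title[Traveling waves for the Muskat problem]{Traveling waves of arbitrary amplitude for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

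\begin{document}
\begin{abstract}
We consider one or two fluids in a planar porous medium, without surface tension, driven by gravity and by a pressure pattern that moves at constant speed. In infinite depth, we prove that every smooth periodic pressure and every speed generate exactly one traveling wave, and that this wave is a smooth graph. In finite depth, a wave exists if and only if the mean depth exceeds a critical value, which is explicit for one fluid. Contact with the bottom is thus the only way in which a family of waves can break down. For one fluid we also construct solitary waves of arbitrary amplitude, and we show that a periodic wave is asymptotically stable whenever it satisfies the Rayleigh--Taylor condition. The proof rests on a comparison principle which fails for the evolution but holds for the stream function of a traveling wave.
\end{abstract}
\maketitle

\section{Introduction}

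This paper is concerned with waves on the interface $\Sigma_t$ between two incompressible fluids in a homogeneous two-dimensional porous medium. The heavier fluid fills the region $\Omega_t^-$ below the interface and the lighter one fills the region $\Omega_t^+$ above it. Their velocities and pressures obey Darcy's law
\begin{equation}\label{Darcy}
\mu^\pm u^\pm=-\na p^\pm-\rho^\pm(0,1),\qquad \dv u^\pm=0\qquad\text{in }\Omega_t^\pm .
\end{equation}
The upper region is unbounded from above. The lower fluid either extends to $y=-\infty$ (\emph{infinite depth}) or rests on the impermeable bottom $\{y=0\}$ (\emph{finite depth}). Since the flow dissipates energy, a wave can only be sustained by forcing. We impose a pressure jump that travels with speed $c$:
\begin{equation}\label{bc}
\mathcal V(\Sigma_t)=u^-\cdot n=u^+\cdot n,\qquad p^--p^+=\vp(x-ct)\qquad\text{on }\Sigma_t .
\end{equation}
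Here $\mathcal V$ is the normal velocity and $n$ is the unit normal pointing into $\Omega_t^+$. A traveling perturbation of the gravitational potential leads to the same equations.

We normalize $\rho^--\rho^+=1$ and $\mu^-=1$, and we write $\mu=\mu^+\ge0$. With $u^\pm=-\na q^\pm$, the system becomes
\begin{equation}\label{potential}
\Delta q^\pm=0\ \text{ in }\Omega_t^\pm,\qquad \mathcal V=-\p_nq^\pm,\quad q^--\mu q^+=y+\vp(x-ct)\ \text{ on }\Sigma_t,
\end{equation}
together with $\p_yq^-=0$ on the bottom, if there is one. For $\mu=0$ the upper fluid drops out and \eqref{potential} is the forced one-phase Muskat problem. A graph $y=f(x,t)$ then evolves by
\begin{equation}\label{onephase}
\p_tf=-G(f)\big(f+\vp(x-ct)\big),
\end{equation}
where $G(f)g=(-\p_xf,1)\cdot\na q$ is the Dirichlet--Neumann operator of the fluid domain.

\begin{defi}
Let $\vp\in C^\infty(\T)$, $\T=\Rr/2\pi\Zz$. A \emph{periodic wave} is a smooth, connected, properly embedded curve $\Sigma$, invariant under $x\mapsto x+2\pi$, such that $\Sigma_t=\Sigma+(ct,0)$ solves \eqref{potential} with potentials that are bounded, periodic and smooth up to the boundary. In finite depth we require $\Sigma\subset\{y>0\}$, and the \emph{mean depth} $H$ is the area of one period of $\Omega^-$ divided by $2\pi$.
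\end{defi}

We do not assume that $\Sigma$ is a graph. For $c=0$ the only waves are $y=\text{const}-\vp(x)$, and a reflection changes the sign of $c$. We therefore take $c>0$ throughout.

The construction of forced traveling waves for viscous free boundary flows began with small amplitude results: Leoni and Tice \cite{LT} treated the Navier--Stokes equations, and Nguyen and Tice \cite{NT} proved existence and stability for the one-phase Muskat problem. Large waves have been obtained for \eqref{onephase} in three situations. In the presence of surface tension, Nguyen \cite{Ng} constructed an unbounded connected set of them. Without surface tension, Brownfield and Nguyen \cite{BrN} obtained stable waves for large $\vp$ and small $c$ by perturbing the steady state $f=-\vp$. Recently, Nguyen and Stevenson \cite{NS} gave a nonperturbative construction without surface tension, in two dimensions and finite depth. Using a conformal reformulation and a global implicit function theorem, they found a connected set of waves issuing from the flat state. Along this set, either the amplitude of the forcing is unbounded or one of finitely many breakdown scenarios takes place. This leaves open the basic questions: for which amplitudes and speeds does a wave exist, is it unique, and how does it break down? For two fluids we are not aware of any result on large forced waves without surface tension.

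We answer these questions for every viscosity ratio. The starting point is a reformulation in terms of stream functions. Given a periodic curve $\Sigma$ and, in finite depth, a number $m>0$, let $\psi^\pm$ be the periodic solutions of
\begin{equation}\label{psi}
\begin{cases}
\Delta\psi^\pm=0\ \text{ in }\Omega^\pm,\qquad \psi^\pm=0\ \text{ on }\Sigma,\qquad \psi^+-cy\ \text{ bounded},\\
\psi^--cy\ \text{ bounded (infinite depth)},\qquad \psi^-=-m\ \text{ on }\{y=0\}\ \text{ (finite depth)}.
\end{cases}
\end{equation}
We denote by $\theta$ the angle of inclination of $\Sigma$, so that $n=(-\sin\theta,\cos\theta)$, and we put
\begin{equation}\label{def:a}
\Phi(x)=\vp(x)+c(1-\mu)x,\qquad a=\Phi'.
\end{equation}

\begin{prop}\label{prop:reform}
The curve $\Sigma$ is a periodic wave if and only if
\begin{equation}\label{dual}
|\na\psi^-|-\mu|\na\psi^+|=\sin\theta+a(x)\cos\theta\qquad\text{on }\Sigma,
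\end{equation}
for some $m>0$ in the case of finite depth.
\end{prop}

The number $m$ is the flux of the lower fluid in the frame of the wave. For one fluid of infinite depth we have $\psi^-=c(y-\phi)$, where $\phi$ is the harmonic extension of $f$. The proposition then says that the profile equation $cf'=G(f)(f+\vp)$ is equivalent to
\begin{equation}\label{dual:deep}
c\,G(f)f+f'+\vp'=0 .
\end{equation}
Our main result is the following, where $\|\cdot\|$ denotes the supremum norm.

\begin{theo}\label{theo:main}
Let $c>0$, $\mu\ge0$ and $\vp\in C^\infty(\T)$. Every periodic wave is the graph of a function $f\in C^\infty(\T)$.
\begin{itemize}
\item[(i)] In infinite depth there exists exactly one periodic wave, up to vertical translation.
\item[(ii)] In finite depth there is a number $H_*=H_*(c,\mu,\vp)\in[0,\infty)$ such that a periodic wave of mean depth $H$ exists if and only if $H>H_*$. This wave is unique, and its profile is pointwise strictly increasing in $H$. As $H\downarrow H_*$, the profile converges uniformly to a Lipschitz function $f_*$ with $\min f_*=0$.
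\end{itemize}
In both cases
\begin{equation}\label{slope}
\|f'\|\le\max\Big\{1,\ \|a\|+2\sqrt{M\|\vp''\|}\Big\},
\end{equation}
where $M=2c(1+\mu)$ in infinite depth and $M=H(c+\max\vp')+2c\mu$ in finite depth.
\end{theo}

For one fluid the critical profile can be computed, and periodicity can be dispensed with. Let $C_b^\infty(\Rr)$ be the space of functions that are bounded together with all their derivatives.

\begin{theo}\label{theo:onephase}
Let $\mu=0$ and $c>0$, and let the depth be finite.
\begin{itemize}
\item[(i)] For $\vp\in C^\infty(\T)$ we have
\begin{equation}\label{critical}
f_*(x)=\sup_{\xi\ge0}\big\{\vp(x-\xi)-\vp(x)-c\xi\big\},\qquad H_*=\frac1{2\pi}\int_\T f_*\,dx .
\end{equation}
\item[(ii)] Fix $H>0$ and a nonconstant $\vp\in C^\infty(\T)$. There is a unique $\ka_*\in(0,\infty)$ with $H_*(c,0,\ka_*\vp)=H$. For $\ka\ge0$, a wave with forcing $\ka\vp$ and mean depth $H$ exists if and only if $\ka<\ka_*$. These waves form a smooth curve and have uniformly bounded slopes. As $\ka\uparrow\ka_*$ they converge uniformly to the profile \eqref{critical} of $\ka_*\vp$, which touches the bottom.
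\item[(iii)] Let $\vp\in C_b^\infty(\Rr)$ satisfy $\vp'(x)\to0$ as $|x|\to\infty$. For every $H>0$ there is exactly one positive $f\in C_b^\infty(\Rr)$ such that $f(x-ct)$ solves \eqref{onephase}, with a bounded potential, and $f(x)\to H$ as $|x|\to\infty$.
\end{itemize}
\end{theo}

\begin{rema}
The profile \eqref{critical} describes the pools that are held in the wells of the tilted potential $\vp(x)+cx$ when each well is filled to its rim. A periodic wave exists precisely when there is more fluid than these pools can hold. For pressures depending on the horizontal variable, part (ii) decides the alternative of \cite{NS}: the amplitude stays bounded, and the surface reaches the bottom without overhanging or developing an infinite slope.
\end{rema}

The last theorem concerns the dynamics near the one-phase waves, in finite or infinite depth. As we shall see, the Rayleigh--Taylor coefficient of the wave $f$ is
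\begin{equation}\label{RT}
R=\frac{1-(c+\vp')f'}{1+f'^2}.
\end{equation}

\begin{theo}\label{theo:stab}
Let $\mu=0$, let $f$ be a periodic wave, and let $\sigma\ge\frac52$ be a half-integer.
\begin{itemize}
\item[(i)] If $\min R>0$, there are $\delta,\omega,C>0$ with the following property. For every $h_0\in H^\sigma(\T)$ with zero mean and $\|h_0\|_{H^\sigma}\le\delta$, equation \eqref{onephase} has a global solution $\tilde f\in C([0,\infty);H^\sigma(\T))$ with initial value $f+h_0$, and
\[
\|\tilde f(\cdot+ct,t)-f\|_{H^\sigma}\le Ce^{-\omega t}\|h_0\|_{H^\sigma}.
\]
\item[(ii)] If $\min R<0$, the linearization of \eqref{onephase} at the wave does not generate a strongly continuous semigroup on $L^2(\T)$.
\item[(iii)] In infinite depth, $R\to1-|D|\vp$ uniformly as $c\to\infty$. In particular, both cases occur.
\end{itemize}
\end{theo}

The idea behind the proof comes from the work of Dong, Gancedo and Nguyen \cite{DGN} on the unforced one-phase problem. They observed that the values of $G(f_1)f_1$ and $G(f_2)f_2$ are ordered at a contact point of two ordered graphs, deduced a maximum principle for the slope, and built a global theory for large data on these two facts. See also \cite{AMS,STT}, and \cite{CGS} for the corresponding property of one- and two-phase Hele-Shaw operators. No such principle is available for the evolution \eqref{potential}. In \eqref{onephase} the forcing sits inside the nonlocal operator, and with two fluids a graph can turn over even when $\vp=0$ \cite{CCFGL}. In \eqref{dual:deep}, however, the forcing has moved outside, and the operator that remains is the one of \cite{DGN}. The same happens in \eqref{dual} for two fluids. Stream functions are a classical tool for steady filtration, notably in the two-fluid dam problem of Alt, Caffarelli and Friedman \cite{ACF2}. Their role here is to restore the comparison principle.

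This principle gives uniqueness and, by the sliding method \cite{BN}, rules out overhanging waves. Explicit supersolutions then identify the threshold \eqref{critical}. Existence requires a priori bounds. The slope is controlled by a maximum principle for the harmonic extension of $\theta$, a variable familiar from the theory of steady water waves. To go beyond Lipschitz regularity we must deal with the lack of a lower bound for $|\na\psi^\pm|$. We use the fact that the linearization of \eqref{dual} contains a tangential derivative whose coefficient is bounded away from zero wherever both gradients are small. The argument is two-dimensional, and we make no claim about three-dimensional waves or about stability for two fluids.

\section{The stream function formulation}

\begin{nota}
We orient $\Sigma$ by the unit tangent $(\cos\theta,\sin\theta)$, so that $\Omega^-$ lies to its right, and $\p_s$ denotes the derivative with respect to arc length. Superscripts $\pm$ indicate traces from $\Omega^\pm$, and $e_y=(0,1)$. When $\mu=0$, all terms involving the upper fluid are omitted and all sets are intersected with $\overline{\Omega^-}$.
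\end{nota}

By the maximum principle and Hopf's lemma, the solutions of \eqref{psi} satisfy
\begin{equation}\label{Hopf}
\pm\psi^\pm>0\ \text{ in }\Omega^\pm,\qquad \p_n\psi^\pm=|\na\psi^\pm|>0\ \text{ on }\Sigma .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:reform}]
Let $\Sigma$ be a periodic wave. In the moving frame set $Q^\pm=q^\pm+cx$. Since $\mathcal V=c\,n\cdot(1,0)$, the boundary conditions in \eqref{potential} read
\begin{equation}\label{Q}
\p_nQ^\pm=0,\qquad Q^--\mu Q^+=y+\Phi(x)\qquad\text{on }\Sigma .
\end{equation}
Choose $\psi^\pm$ so that $Q^\pm+i\psi^\pm$ is holomorphic. By \eqref{Q}, $\psi^\pm$ is constant on $\Sigma$, and we take this constant to be zero. The difference $\psi^\pm(x+2\pi,y)-\psi^\pm(x,y)$ is constant and vanishes on $\Sigma$, so $\psi^\pm$ is periodic. In an unbounded phase, $\na q^\pm$ decays exponentially and hence $\psi^\pm-cy$ is bounded. In finite depth, $\psi^-$ equals a constant $-m$ on the bottom, and
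\begin{equation}\label{flux}
\int_0^{2\pi}\p_y\psi^-(x,0)\,dx=\int_0^{2\pi}\p_xQ^-(x,0)\,dx=2\pi c .
\end{equation}
The maximum principle therefore forces $m>0$. Thus \eqref{psi} holds. The Cauchy--Riemann equations and \eqref{Hopf} give $\p_sQ^\pm=|\na\psi^\pm|$, and \eqref{dual} is the derivative along $\Sigma$ of the second equation in \eqref{Q}.

Conversely, assume \eqref{dual} and choose $Q^\pm$ so that $Q^\pm+i\psi^\pm$ is holomorphic. After adding a constant to $Q^-$ we have \eqref{Q}, and $\p_yQ^-=0$ on the bottom. In an unbounded phase, $Q^\pm$ increases by $2\pi c$ over one period and $Q^\pm-cx$ is bounded. In finite depth, \eqref{Q} shows that the increment of $Q^-$ is $2\pi c\mu+2\pi c(1-\mu)=2\pi c$. Hence $q^\pm=Q^\pm-cx$ are bounded periodic solutions of \eqref{potential}.
\end{proof}

If $\Sigma$ is the graph of $f$, then \eqref{dual} takes the form $\cS_m(f)=0$, where
\begin{equation}\label{def:S}
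\cS_m(f)=\sqrt{1+f'^2}\,\big(|\na\psi^-|-\mu|\na\psi^+|\big)\Big|_{y=f(x)}-f'-a .
\end{equation}
In infinite depth we use the index $m=\infty$. In finite depth the argument of $\cS_m$ is always assumed to be positive. For a constant $b$ we have
\begin{equation}\label{S:const}
\cS_m(b)=\frac mb-c-\vp'\quad(m<\infty),\qquad \cS_\infty(b)=-\vp'.
\end{equation}

\section{Comparison principle}

We first adapt to $\cS_m$ the pointwise inequality of \cite[Section 2.2]{DGN}.

\begin{lemm}\label{lemm:touch}
Let $f,f_1,f_2\in C^\infty(\T)$.
\begin{itemize}
\item[(i)] If $f_1\le f_2$ and $f_1(x_0)=f_2(x_0)$, then $\cS_m(f_1)(x_0)\le\cS_m(f_2)(x_0)$. The inequality is strict unless $f_1\equiv f_2$.
\item[(ii)] In finite depth, $\cS_m(f)$ is strictly increasing in $m$, and $\cS_m(f+b)<\cS_m(f)$ for every constant $b>0$. In infinite depth, $\cS_\infty(f+b)=\cS_\infty(f)$.
\end{itemize}
\end{lemm}

\begin{proof}
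(i) Let $\psi_j^\pm$ and $\Omega_j^\pm$ correspond to $f_j$. The function $\psi_1^--\psi_2^-$ is bounded and harmonic in $\Omega_1^-$. It is nonnegative on the graph of $f_1$, and it vanishes on the bottom if there is one. Hence it is nonnegative, and it vanishes at the contact point. Hopf's lemma gives $|\na\psi_1^-|<|\na\psi_2^-|$ at this point unless $f_1\equiv f_2$. In the same way $\psi_1^+-\psi_2^+\ge0$ in $\Omega_2^+$, so $|\na\psi_1^+|\ge|\na\psi_2^+|$ at the contact point. Since $f_1'(x_0)=f_2'(x_0)$, the claim follows.

(ii) The function $\psi^-$ is proportional to $m$, while $\psi^+$ does not depend on $m$ and is simply translated when $f$ is raised. Raising $f$ by $b$ is the same as lowering the bottom to $y=-b$. The new lower stream function is larger than $-m$ on $\{y=0\}$, so it exceeds $\psi^-$ in $\Omega^-$. By Hopf's lemma its gradient on $\Sigma$ is strictly smaller. In infinite depth, $\psi^-$ is translated along with $f$.
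\end{proof}

\begin{prop}[{\bf Comparison principle}]\label{prop:comparison}
In finite depth, $\cS_m(f_1)\ge0\ge\cS_m(f_2)$ implies $f_1\le f_2$. In particular, $\cS_m(f)=0$ has at most one solution $f_m$, and $f_{m}<f_{m'}$ if $m<m'$ and both exist. In infinite depth, any two solutions of $\cS_\infty(f)=0$ differ by a constant.
\end{prop}

\begin{proof}
Let $b=\max(f_1-f_2)$ be attained at $x_0$. In finite depth, $b>0$ would give
\[
0\le\cS_m(f_1)\le\cS_m(f_2+b)<\cS_m(f_2)\le0\qquad\text{at }x_0,
\]
which is absurd. If $m<m'$, then $\cS_m(f_{m'})<0$. Thus $f_m\le f_{m'}$, and Lemma \ref{lemm:touch} (i) excludes contact. In infinite depth $f_2+b$ is again a solution, so Lemma \ref{lemm:touch} (i) yields $f_1\equiv f_2+b$.
\end{proof}

\begin{coro}\label{coro:height}
In finite depth, every solution of $\cS_m(f)=0$ satisfies
\begin{equation}\label{height}
\frac m{c+\max\vp'}\le\min f\le\frac mc .
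\end{equation}
\end{coro}

\begin{proof}
The constant $b=\min f$ touches $f$ from below, so the first inequality follows from Lemma \ref{lemm:touch} (i) and \eqref{S:const}. The maximum principle in $\{0<y<b\}$ gives $\psi^-+m\le my/b$. Hence $\p_y\psi^-(x,0)\le m/b$, and \eqref{flux} yields the second inequality.
\end{proof}

\begin{prop}[{\bf Absence of overhangs}]\label{prop:overhang}
A periodic wave meets every vertical line exactly once. In particular, we can take $|\theta|\le\frac\pi2$ on $\Sigma$.
\end{prop}

\begin{proof}
Let $U$ be the component of $\Rr^2\setminus\Sigma$ that lies below $\Sigma$. Let $b\ge0$ be the largest number for which $\Sigma-be_y$ meets $\Sigma$, and suppose that $b>0$. Sliding up from far below, we see that $U-be_y\subset U$. The two boundaries touch at a point $z_0$, where they have the same normal. Thus $z_0$ and $z_0+be_y$ are points of $\Sigma$ at which the right-hand side of \eqref{dual} has the same value.

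Consider $v=\psi^-(\cdot+be_y)-\psi^-$ in $U-be_y$, intersected with $\{y>0\}$ in finite depth. This function is harmonic and bounded, and it is nonnegative on the part of the boundary contained in $\Sigma-be_y$. In infinite depth it tends to $cb>0$ as $y\to-\infty$. In finite depth, every component of its domain abuts on the bottom, where $v>0$. Hence $v>0$. Since $v(z_0)=0$, Hopf's lemma gives
\[
|\na\psi^-(z_0+be_y)|<|\na\psi^-(z_0)| .
\]
Similarly, $\psi^+(\cdot+be_y)\ge\psi^+$ in $\Omega^+$, so that $|\na\psi^+(z_0+be_y)|\ge|\na\psi^+(z_0)|$. These two inequalities contradict \eqref{dual}. Therefore $b=0$, and $x$ is increasing along $\Sigma$.
\end{proof}

\section{Quantitative bounds for traveling waves}

Throughout this section $\Sigma$ is a periodic wave. The functions
\[
w^\pm=\p_y\psi^\pm+i\,\p_x\psi^\pm
\]
are holomorphic, and $w^\pm=|\na\psi^\pm|e^{-i\theta}$ on $\Sigma$. They are real and positive on the bottom, and they tend to $c$ at infinity. By Proposition \ref{prop:overhang} and the maximum principle, $\RE w^\pm>0$ in $\Omega^\pm$. We may therefore extend $\theta$ to both phases by $\theta=-\arg w^\pm$. The extension is harmonic in each phase and continuous across $\Sigma$, and it vanishes on the bottom and at infinity.

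Set
\[
\alpha^-=|w^-|,\qquad\alpha^+=\mu|w^+|,\qquad \beta=\cos\theta-a\sin\theta,\qquad j=\sin\theta+a\cos\theta .
\]
Equation \eqref{dual} says that $\alpha^--\alpha^+=j$ on $\Sigma$. Since $\log|w^\pm|-i\theta$ is holomorphic, we have $\p_s\alpha^\pm=-\alpha^\pm\p_n\theta^\pm$. Differentiating \eqref{dual} along $\Sigma$, we obtain
\begin{equation}\label{eq:theta}
\cL\theta=-\vp''(x)\cos^2\theta,\qquad\text{where}\quad \cL v:=\alpha^-\p_nv^--\alpha^+\p_nv^++\beta\,\p_sv .
\end{equation}
The coefficients $\alpha^\pm$ may be small, but
\begin{equation}\label{elliptic}
(\alpha^-+\alpha^+)^2+\beta^2\ge j^2+\beta^2=1+a^2\ge1 .
\end{equation}

\subsection{Maximum principle for the slope}

\begin{prop}\label{prop:slope}
The curve $\Sigma$ is the graph of a smooth function $f$, and \eqref{slope} holds with $M=2c(1+\mu)$ in infinite depth and $M=m+2c\mu$ in finite depth.
\end{prop}

\begin{proof}
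Let $\bar\theta=\max_\Sigma|\theta|$ be attained at $z_0$. We assume that $\theta(z_0)=\bar\theta\ge\frac\pi4$. The case $\theta(z_0)\le-\frac\pi4$ is treated by applying the same argument to $-\theta$, and otherwise there is nothing to prove. We claim that at $z_0$
\begin{equation}\label{quantHopf}
\p_n\theta^-\ge\frac{\bar\theta}{M^-}|\na\psi^-|,\qquad -\p_n\theta^+\ge\frac{\bar\theta}{2c}|\na\psi^+|,
\end{equation}
where $M^-=m$ in finite depth and $M^-=2c$ in infinite depth.

In finite depth, the maximum principle gives $\theta\le\bar\theta(1+\psi^-/m)$ in $\Omega^-$, with equality at $z_0$. This proves the first inequality. In infinite depth, $\zeta=\exp(-i(Q^-+i\psi^-)/c)$ maps $\Omega^-/2\pi\Zz$ conformally onto the punctured unit disk, and $|\zeta'|=|\na\psi^-|/c$ on $\Sigma$. As a function of $\zeta$, $\bar\theta-\theta$ is nonnegative and harmonic in the disk and equals $\bar\theta$ at the center. Harnack's inequality gives
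\[
\bar\theta-\theta\ge\bar\theta\,\frac{1-|\zeta|}{1+|\zeta|},
\]
and the first inequality follows on differentiating at $\zeta(z_0)$. The upper phase is handled in the same way.

Since $\p_s\theta(z_0)=0$, we deduce from \eqref{eq:theta}, \eqref{quantHopf} and the Cauchy--Schwarz inequality that
\[
\frac{\bar\theta}{M}(\alpha^-+\alpha^+)^2\le\bar\theta\Big(\frac{|\na\psi^-|^2}{M^-}+\frac{\mu|\na\psi^+|^2}{2c}\Big)\le\|\vp''\|\cos^2\bar\theta .
\]
On the other hand, $\alpha^-+\alpha^+\ge|j|\ge\sin\bar\theta-\|a\|\cos\bar\theta$. As $\bar\theta>\frac14$, it follows that
\[
\sin\bar\theta\le\big(\|a\|+2\sqrt{M\|\vp''\|}\big)\cos\bar\theta .
\]
Thus $\bar\theta<\frac\pi2$, and \eqref{slope} holds.
\end{proof}

\subsection{Higher regularity}
For $z_0=(x_0,f(x_0))$ we write
\[
D_r=\big\{(x,y):(x-x_0)^2+(y-f(x))^2<r^2\big\}.
\]
We shall use the Schauder estimate of Agmon, Douglis and Nirenberg \cite{ADN} in the following form. Let $k\ge1$, and assume that $f'$ and the coefficients of $\cL$ are bounded in $C^{k,1/2}$ on $\Sigma\cap D_1$. If $v$ is continuous in $D_1$, harmonic in each phase and of class $C^{2,1/2}$ up to $\Sigma$ from each side, then
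\begin{equation}\label{ADN}
\|v\|_{C^{k+1,1/2}(D_{1/2}\cap\overline{\Omega^\pm})}\le C\big(\|\cL v\|_{C^{k,1/2}(\Sigma\cap D_1)}+\|v\|_{L^\infty(D_1)}\big).
\end{equation}
Indeed, after flattening $\Sigma$ and reflecting one phase, we have an elliptic system in a half-disk with the boundary operators $v^--v^+$ and $\cL v$. On the decaying solutions $e^{i\xi s-|\xi||n|}$ of the frozen problem, $\cL$ acts as multiplication by $(\alpha^-+\alpha^+)|\xi|+i\beta\xi$. By \eqref{elliptic}, the complementing condition holds uniformly.

\begin{prop}\label{prop:apriori}
For every $k$ we have $\|f'\|_{C^k}\le C$, where $C$ depends only on $k$, $c$, $\mu$, $m$ and bounds for finitely many derivatives of $\vp$. If $\mu=0$ and the depth is finite, the same estimate holds for waves of any period, with $C$ independent of the period.
\end{prop}

\begin{proof}
Constants below have the stated dependence. The slope is bounded by Proposition \ref{prop:slope}. In finite depth, $\min f$ is bounded below by \eqref{height}, so we can fix $r_0\in(0,1]$ such that $D_{2r_0}$ never meets the bottom. For $\mu=0$ and finite depth, neither these two bounds nor the arguments that follow involve the period.

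{\bf Step 1: Bound for the velocity.} We claim that
\begin{equation}\label{w:bound}
|w^\pm|\le C\quad\text{in }\Omega^\pm .
\end{equation}
By the maximum principle, applied after reflection in the bottom if there is one, it suffices to prove this on $\Sigma$. If $\mu=0$, it follows at once from \eqref{dual}.

Let $\mu>0$. We have $0\le\psi^+\le c(y-\min f)$, and $0\le-\psi^-$ is at most $c(\max f-y)$ or $m$. Thus $\psi^\pm$ are bounded near $\Sigma$. Extend $\psi^+$ and $-\psi^-$ by zero. The monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF1} states that
\[
J(r)=r^{-4}\int_{B_r(z_0)}|\na\psi^+|^2\int_{B_r(z_0)}|\na\psi^-|^2
\]
is nondecreasing. At a fixed radius, $J$ is bounded by Caccioppoli's inequality. Letting $r\to0$ gives $|\na\psi^+||\na\psi^-|\le C$ at $z_0$. Since $|\na\psi^-|-\mu|\na\psi^+|$ is bounded by \eqref{dual}, we obtain \eqref{w:bound}.

{\bf Step 2: Bound for the Dirichlet integral of $\theta$.} The gradients of $\log|w^\pm|$ and $\theta$ are orthogonal, so $\dv(\alpha^\pm\na\theta)=0$ in $\Omega^\pm$. Let $\chi$ be a Lipschitz cutoff function supported in $D_{r_0}$ and equal to $1$ in $D_{r_0/2}$. We multiply by $\chi^2\theta$, integrate over both phases and use \eqref{eq:theta}:
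\[
\sum_\pm\int_{\Omega^\pm}\alpha^\pm\big(\chi^2|\na\theta|^2+2\chi\theta\,\na\chi\cdot\na\theta\big)=-\int_\Sigma\chi^2\theta\big(\beta\,\p_s\theta+\vp''\cos^2\theta\big)\,ds .
\]
With $P(x,\theta)=\int_0^\theta t(\cos t-a(x)\sin t)\,dt$ we have
\[
\theta\beta\,\p_s\theta=\p_s[P(x,\theta)]-(\p_xP)\cos\theta .
\]
After an integration by parts along $\Sigma$, the right-hand side of the energy identity is therefore bounded. By \eqref{w:bound} and Young's inequality, the integrals of $\alpha^\pm|\na\theta|^2$ over $D_{r_0/2}\cap\Omega^\pm$ are bounded. Since $|\na w^\pm|^2=2|w^\pm|^2|\na\theta|^2$, the functions $w^-$ and $\mu w^+$ are bounded in $H^1(D_{r_0/2}\cap\Omega^\pm)$. Their traces are thus bounded in $H^{1/2}(\Sigma\cap D_{r_0/2})$.

These traces determine the slope. Indeed, by \eqref{dual},
\[
w^--\mu w^+=je^{-i\theta}=\frac{f'+a}{1+if'}=-i+\frac{a+i}{1+if'}\qquad\text{on }\Sigma .
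\]
Hence $(1+if')^{-1}$ is bounded in $H^{1/2}(\Sigma\cap D_{r_0/2})$. The same is true of $\theta=\arctan f'$, because $f'$ is bounded. As $\theta$ is bounded and harmonic in each phase, Caccioppoli's inequality up to the Lipschitz boundary yields
\begin{equation}\label{Dirichlet}
\int_{D_{r_0/4}}|\na\theta|^2\le C .
\end{equation}

{\bf Step 3: Modulus of continuity.} Let $|\psi|=\pm\psi^\pm$ in $\Omega^\pm$, and consider the barrier
\[
Z=x-2(1+\mu)|\psi| .
\]
It is harmonic in each phase, and it is Lipschitz by \eqref{w:bound}. Since $\beta\cos\theta+j\sin\theta=1$, we have $\cL x=-j\sin\theta+\beta\cos\theta=1-2j\sin\theta$. Moreover,
\[
-\cL|\psi|=|\na\psi^-|^2+\mu|\na\psi^+|^2\ge\frac{(\alpha^-+\alpha^+)^2}{1+\mu}\ge\frac{j^2}{1+\mu}.
\]
Consequently $\cL Z\ge1-2|j|+2j^2\ge\frac12$.

Put $K=2\|\vp''\|+1$. Then $\cL(\pm\theta-KZ)<0$ on $\Sigma$. At a local maximum of a function $v$ located on $\Sigma$ we have $\cL v\ge0$. Therefore $\pm\theta-KZ$ attain their maxima over $\overline{D_r}$ on $\p D_r$, and
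\begin{equation}\label{monotone}
\osc_{D_r}\theta\le\osc_{\p D_r}\theta+Cr,\qquad r\le r_0 .
\end{equation}
In the bi-Lipschitz coordinates $(x-x_0,y-f(x))$, the sets $D_r$ are disks, or half-disks if $\mu=0$. Integrating in polar coordinates as in the Courant--Lebesgue lemma, we deduce from \eqref{Dirichlet} that
\[
\int_0^{r_0/4}\big(\osc_{\p D_r}\theta\big)^2\,\frac{dr}r\le C .
\]
For small $\rho$ there is thus a radius $r\in(\rho,\sqrt\rho)$ with $\osc_{\p D_r}\theta\le C|\log\rho|^{-1/2}$. Together with \eqref{monotone}, this gives
\begin{equation}\label{modulus}
\osc_{D_\rho}\theta\le C|\log\rho|^{-1/2}.
\end{equation}

{\bf Step 4: Conclusion.} Let $r$ be the largest number in $(0,r_0]$ such that
\begin{equation}\label{def:r}
r\|\p_s\theta\|_{L^\infty(\Sigma)}\le1,\qquad r^{3/2}[\p_s\theta]_{C^{1/2}(\Sigma)}\le1 .
\end{equation}
Dilate the plane by the factor $1/r$ about an arbitrary point of $\Sigma$, and divide $\psi^\pm$ by $r$. The values of $w^\pm$ and $\theta$ are unchanged, and $f'$ is now bounded in $C^{1,1/2}$. By \eqref{w:bound} and the Schauder estimate for the Dirichlet problem, $\psi^\pm$ are bounded in $C^{2,1/2}(D_1\cap\overline{\Omega^\pm})$. Hence the coefficients of $\cL$, which are $\p_n\psi^-$, $\mu\p_n\psi^+$ and $\beta$, are bounded in $C^{1,1/2}$. The right-hand side of \eqref{eq:theta} becomes $O(r)$ in $C^{1,1/2}$.

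We apply \eqref{ADN} to $\theta-\theta(z_0)$ and use \eqref{modulus}. In the dilated variables we find
\[
\|\theta-\theta(z_0)\|_{C^{2,1/2}(\Sigma\cap D_{1/2})}\le C\big(r+|\log r|^{-1/2}\big).
\]
This holds at every point of $\Sigma$. If $r$ were small, both inequalities in \eqref{def:r} would be strict, contrary to the maximality of $r$. Therefore $r$ is bounded below, and $f'$ is bounded in $C^{1,1/2}$.

Finally, a $C^{k,1/2}$ bound for $f'$ gives a $C^{k,1/2}$ bound for the coefficients of $\cL$, and then a $C^{k+1,1/2}$ bound for $\theta$ by \eqref{ADN}. Induction on $k$ completes the proof.
\end{proof}

The last induction also shows that every solution $f\in C^{3,1/2}(\T)$ of $\cS_m(f)=0$ is smooth.

\section{Proof of Theorems \ref{theo:main} and \ref{theo:onephase}}

\subsection{The linearized operator}
Flattening the interface and using Schauder theory, we see that $\cS_m$ is a smooth map from an open subset of $C^{3,1/2}(\T)$ to $C^{2,1/2}(\T)$. In infinite depth, both $\sqrt{1+f'^2}\,|\na\psi^\pm|$ have mean $c$, so $\cS_\infty$ takes values in the functions of zero mean.

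\begin{lemm}\label{lemm:invert}
Let $f$ be smooth. In finite depth, $D\cS_m(f):C^{3,1/2}(\T)\to C^{2,1/2}(\T)$ is an isomorphism. In infinite depth, the same holds between the subspaces of functions of zero mean.
\end{lemm}

\begin{proof}
Let $N=(-f',1)$. For a function $g$ on $\T$ set $\Lambda^\pm g=\mp\p_Ng^\pm$, where $g^\pm$ is the bounded harmonic extension of $g$ to $\Omega^\pm$, taken to vanish on the bottom in finite depth. The operators $\Lambda^\pm$ are symmetric on $L^2(\T)$, and they are pseudodifferential operators with principal symbol $|\xi|$.

The variation of $\psi^\pm$ in the direction $h$ is the harmonic extension of $-h\,\p_y\psi^\pm$. The corresponding variation of $\p_N\psi^\pm$ is the derivative $\p_N$ of this extension minus $(h\,\p_x\psi^\pm)'$. Here and below, the derivatives of $\psi^\pm$ are evaluated at $(x,f(x))$. Hence
\[
D\cS_m(f)h=-\Lambda^-(h\,\p_y\psi^-)-\mu\Lambda^+(h\,\p_y\psi^+)-(Wh)',\qquad W=1+\p_x\psi^--\mu\p_x\psi^+ .
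\]
Since $\p_y\psi^\pm>0$, this operator is elliptic of order one. It remains elliptic as $W$ is deformed to zero, so it is Fredholm of index zero. A function $g$ in the kernel of its adjoint is smooth and solves
\[
\p_y\psi^-\,\Lambda^-g+\mu\,\p_y\psi^+\,\Lambda^+g-Wg'=0 .
\]
In finite depth, Hopf's lemma shows that the left-hand side is positive at a positive maximum of $g$ and negative at a negative minimum. Thus $g=0$. In infinite depth, the same argument shows that $g$ is constant. The range then consists of the functions of zero mean and the kernel is one-dimensional. By Lemma \ref{lemm:touch} (ii), the kernel consists of the constants.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
By Propositions \ref{prop:reform} and \ref{prop:slope}, the periodic waves are exactly the graphs of the smooth solutions of $\cS_m(f)=0$.

{\bf Step 1: Existence for a given flux.} Fix $m\in(0,\infty]$ and replace $\vp$ by $\ka\vp$, $0\le\ka\le1$. In infinite depth we restrict to functions of zero mean. For $\ka=0$ there is a constant solution by \eqref{S:const}. The set of $\ka$ for which a solution exists is open by Lemma \ref{lemm:invert} and the implicit function theorem. It is closed by Proposition \ref{prop:apriori} and \eqref{height}. Hence $\cS_m(f)=0$ has a solution $f_m$. By Proposition \ref{prop:comparison} it is unique, and by Lemma \ref{lemm:invert} it depends smoothly on $\ka$ and, in finite depth, on $m$. This proves (i).

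{\bf Step 2: The mean depth.} In finite depth, let $H(m)$ be the mean of $f_m$. By Proposition \ref{prop:comparison}, $\p_mf_m\ge0$. This derivative does not vanish identically, since $\p_m\cS_m>0$. Thus $H'(m)>0$. Moreover, \eqref{height} gives
\begin{equation}\label{m:H}
m\le H(m)(c+\max\vp'),
\end{equation}
so $H(m)\to\infty$ as $m\to\infty$. Therefore $m\mapsto H(m)$ is a diffeomorphism from $(0,\infty)$ onto $(H_*,\infty)$, where $H_*=\lim_{m\to0}H(m)$.

As $m\downarrow0$, the functions $f_m$ decrease, and they are uniformly Lipschitz by Proposition \ref{prop:slope}. They converge uniformly to a Lipschitz function $f_*$, and $\min f_*=0$ by \eqref{height}. This proves (ii). Finally, \eqref{slope} follows from Proposition \ref{prop:slope} and \eqref{m:H}. \qed

\subsection{Proof of Theorem \ref{theo:onephase}}
Now $\mu=0$ and $\Phi=\vp+cx$, and the equation reads
\begin{equation}\label{eq:onephase}
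(f+\Phi)'=\sqrt{1+f'^2}\,|\na\psi^-|>0 .
\end{equation}

{\bf Step 1: The critical profile.} Let $\Phi_*(x)=\sup_{x'\le x}\Phi(x')$. This function is Lipschitz and nondecreasing, and $\Phi_*-\Phi$ is the periodic function on the right-hand side of the first formula in \eqref{critical}. For $x'\le x$, \eqref{eq:onephase} gives
\[
f_m(x)+\Phi(x)\ge f_m(x')+\Phi(x')>\Phi(x').
\]
Hence $f_m\ge\Phi_*-\Phi$.

Given $\eps>0$, let $\Phi_\eps$ be the convolution of $\Phi_*$ with a Gaussian so narrow that $\|\Phi_\eps-\Phi_*\|\le\eps$. The derivative $\Phi_\eps'$ is periodic and strictly positive. The function $\bar f=\Phi_\eps-\Phi+2\eps$ is smooth, periodic and positive. Since $\psi^-$ is proportional to $m$, we have
\[
\cS_m(\bar f)\le C_\eps m-\Phi_\eps'<0\qquad\text{for small }m .
\]
Proposition \ref{prop:comparison} gives $f_m\le\bar f\le\Phi_*-\Phi+3\eps$ for these $m$. Thus $f_*=\Phi_*-\Phi$, which proves (i).

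{\bf Step 2: Continuation in the amplitude.} Let $f_*^\ka$ be the critical profile for $\ka\vp$, and let $H_*(\ka)$ be its mean. By \eqref{critical}, $H_*$ is a nonnegative convex function with $H_*(0)=0$. Since
\[
f_*^\ka\ge\ka(\max\vp-\vp)-2\pi c,
\]
it tends to infinity with $\ka$. Hence there is a unique $\ka_*>0$ with $H_*(\ka_*)=H$, and $H_*(\ka)<H$ exactly when $\ka<\ka_*$. Theorem \ref{theo:main} gives existence and uniqueness of a wave $f^\ka$ in this range and nonexistence outside it. The dependence on $\ka$ is smooth because $H'(m)>0$, and the slopes are bounded by \eqref{slope}.

As $\ka\uparrow\ka_*$, the nonnegative function $f^\ka-f_*^\ka$ has mean $H-H_*(\ka)\to0$ and is uniformly Lipschitz. It therefore tends to zero uniformly. Since $f_*^\ka\to f_*^{\ka_*}$ uniformly, (ii) follows.

{\bf Step 3: Solitary waves.} For $f\in C_b^\infty(\Rr)$ with $\inf f>0$, we define $\cS_m(f)$ by means of the bounded solution $\psi^-$ of \eqref{psi}. The maximum principle for bounded harmonic functions holds in domains of bounded height. Hence Lemma \ref{lemm:touch} remains true, and $\cS_m$ is continuous under locally smooth convergence of families that are bounded in $C_b^\infty$ and bounded away from zero. The proof of Proposition \ref{prop:reform} also applies. The only change is that $m>0$ now follows from the boundedness of $Q^--cx$ on the bottom.

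Two such solutions $f_1,f_2$ of $\cS_m(f)=0$ coincide. Indeed, suppose that $b=\sup(f_1-f_2)>0$. We translate along a maximizing sequence and pass to the limit in $f_1$, $f_2$ and $\vp$. The limits solve one and the same equation, and their difference attains the maximum $b$. This is impossible by the proof of Proposition \ref{prop:comparison}.

If $\vp'\to0$ at infinity, every limit of translates $f(\cdot+x_k)$ with $|x_k|\to\infty$ solves the equation with $\vp'=0$. By uniqueness, this limit is the constant $m/c$. So a solution tends to $H$ at infinity if and only if $m=cH$, and it remains to prove existence for this value of $m$.

Choose $\ell$-periodic functions $\vp_\ell$ that are bounded in $C_b^\infty(\Rr)$ and agree with $\vp$ on $[-\ell/4,\ell/4]$. After a dilation, Step 1 of the proof of Theorem \ref{theo:main} provides $\ell$-periodic solutions $f_\ell$ with flux $m$. By \eqref{height} and Proposition \ref{prop:apriori}, they are uniformly bounded away from zero and their derivatives are uniformly bounded.

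For an upper bound, take $\bar f=K-\vp_\ell$ with $K$ large. Its stream function satisfies
\[
0\le-\psi^-\le m\Big(1-\frac{y}{K+\|\vp_\ell\|}\Big),
\]
and the right-hand side is at most $C/K$ within unit distance of the graph. The boundary gradient estimate gives $\cS_m(\bar f)\le C/K-c<0$, with $K$ independent of $\ell$. Thus $f_\ell\le\bar f$. A subsequence of $f_\ell$ converges to the desired solution, and (iii) is proved. \qed

\section{Proof of Theorem \ref{theo:stab}}

In the moving frame, \eqref{onephase} becomes
\[
\p_tf=F(f):=cf'-G(f)(f+\vp).
\]
The map $F$ takes values in the functions of zero mean. It is smooth from a neighborhood of the wave in $H^\sigma(\T)$ to $H^{\sigma-1}(\T)$. This is standard: one flattens the domain by a diffeomorphism of class $H^{\sigma+1/2}$ and applies the implicit function theorem to the elliptic problem.

Let $(V,B)$ be the trace of $\na q^-$ on the wave. The shape derivative formula \cite{La} states that, for $g=f+\vp$ held fixed,
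\[
D_f\big(G(f)g\big)h=-G(f)(Bh)-(Vh)'.
\]
The linearization of $F$ is therefore
\[
Lh=-G(f)\big((1-B)h\big)+\big((V+c)h\big)' .
\]
Since $\na Q^-=j(\cos\theta,\sin\theta)$ on $\Sigma$, we have $1-B=1-j\sin\theta=\beta\cos\theta$. This is the function $R$ in \eqref{RT}. Recall also that $G(f)-|D|$ is bounded on every $H^k(\T)$, because $f$ is smooth and the fluid domain is planar.

{\bf Step 1: The spectrum.} Assume $R>0$. Let $X$ and $Y$ be the subspaces of functions of zero mean in $H^{\sigma-1}(\T)$ and $H^\sigma(\T)$. The form $\langle Lh,g\rangle_X$ is bounded on $H^{\sigma-1/2}$, and G\aa rding's inequality gives
\[
\RE\langle Lh,h\rangle_X\le-\nu\|h\|_{H^{\sigma-1/2}}^2+C\|h\|_X^2,\qquad\nu>0 .
\]
Hence $L$ is sectorial on $X$. By ellipticity its domain is $Y$, and its resolvent is compact.

Suppose that $L$ has an eigenvalue $\lambda$ with $\RE\lambda\ge0$. The dual of $X$ is a space of distributions modulo constants. There are thus a smooth nonconstant function $g$ and a constant $C_0$ such that
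\[
-R\,G(f)g-(V+c)g'=\lambda g+C_0 .
\]
If $\lambda=0$, we may take $g$ and $C_0$ real. By Hopf's lemma, $C_0<0$ at a maximum of $g$ and $C_0>0$ at a minimum, which is absurd.

If $\lambda\ne0$, we absorb $C_0$ into $g$. Let $|g|$ be maximal at $x_0$, and normalize so that $g(x_0)=1$. Then $\RE g$ has a maximum at $x_0$. It is not constant, for otherwise $g\equiv1$. Hopf's lemma gives
\[
\RE\lambda=-R\,G(f)(\RE g)(x_0)<0,
\]
again a contradiction. Since $L$ is sectorial with discrete spectrum, its spectrum lies in $\{\RE\lambda\le-\omega_0\}$ for some $\omega_0>0$.

{\bf Step 2: Nonlinear stability.} We use the principle of linearized stability for fully nonlinear equations \cite[Theorem 9.1.2]{Lu}. Let $L$ be a sectorial operator on $X$ with dense domain $Y$ and spectrum in $\{\RE\lambda\le-\omega_0\}$. Let $E$ be a smooth map from a neighborhood of $0$ in $Y$ to $X$, with $E(0)=0$ and $E'(0)=0$. Then, for $0<\omega<\omega_0$ and small $h_0\in Y$, the equation $\p_th=Lh+E(h)$ has a global solution in $C([0,\infty);Y)$ with $h(0)=h_0$ and $\|h(t)\|_Y\le Ce^{-\omega t}\|h_0\|_Y$. Taking $E(h)=F(f+h)-Lh$ proves (i).

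{\bf Step 3: Ill-posedness.} Let $R(x_0)<0$. For a fixed nonzero $\chi\in C_c^\infty(\Rr)$ and large integers $k$, set
\[
h_k=\chi\big(\sqrt k(x-x_0)\big)e^{ikx},\qquad\lambda_k=k\big(-R(x_0)+i(V(x_0)+c)\big).
\]
The function $h_k$ is localized at distance $O(k^{-1/2})$ from $x_0$ and at distance $O(k^{1/2})$ from the frequency $k$. Therefore
\[
\|(L-\lambda_k)h_k\|_{L^2}\le C\sqrt k\,\|h_k\|_{L^2}.
\]
The generator of a strongly continuous semigroup satisfies $\|(L-\lambda)h\|_{L^2}\ge C^{-1}(\RE\lambda-C)\|h\|_{L^2}$. Since $\RE\lambda_k=|R(x_0)|k$, the two inequalities are incompatible for large $k$. This proves (ii).

{\bf Step 4: Fast waves.} In infinite depth, put $\eps=1/c$ and $f=\eps g$. Equation \eqref{dual:deep} becomes
\[
G(\eps g)g+\eps g'+\vp'=0 .
\]
For $\eps=0$ it has the solution $g_0=-|D|^{-1}\vp'$, and its linearization $|D|$ is invertible on functions of zero mean. The implicit function theorem and the uniqueness in Theorem \ref{theo:main} show that $cf\to g_0$ in $C^{3,1/2}(\T)$ as $c\to\infty$. Hence $R\to1-g_0'=1-|D|\vp$. For instance, when $\vp=\ka\cos x$ and $c$ is large, case (i) occurs for $0<\ka<1$ and case (ii) occurs for $\ka>1$. \qed

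\end{document}
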